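\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{example}[defi]{Example}

\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\Tf}{\mathfrak{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\onorm}{\trianglelefteq_O}

\begin{document}

\title{Prime completed group algebras of virtually soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
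\maketitle

\begin{abstract}
Let $k$ be a field of odd characteristic $p$ and $G$ a virtually pro-$p$ group that is virtually soluble, or more generally soluble-by-($p$-adic analytic). We prove that the completed group algebra $k\db{G}$ is prime precisely when $G$ has no non-trivial finite normal subgroup, and semiprime precisely when no finite normal subgroup has order divisible by $p$. We also determine the prime blocks of $G$ in terms of their defect groups.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$. Two of the basic theorems on the group algebra of an abstract group say that products of non-zero ideals can vanish only because of finite normal subgroups. By a theorem of Connell \cite{Con} the algebra is prime if, and only if, there is no non-trivial finite normal subgroup, and by a theorem of Passman \cite{Pas} it is semiprime if, and only if, there is none of order divisible by $p$. When $G$ is profinite, the algebra of interest is the completed group algebra $k\db{G}$, and one would like to know whether the same criteria apply. The right setting for this problem is that of virtually pro-$p$ groups, since for a prime $q\neq p$ the algebra $k\db{\ZZ_q}$ already has non-trivial central idempotents. The classical proofs are of no help, as they depend on elements having finite support.

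The problem was solved for compact $p$-adic analytic groups by Ardakov and Brown \cite{AB}. In that case $k\db{G}$ is a crossed product of a Noetherian domain with a finite group. For other groups the algebra need not be Noetherian, every open subgroup may have torsion, and as far as we know the problem has remained open even for metabelian pro-$p$ groups. In this article we solve it, for odd $p$, for every virtually pro-$p$ group having a soluble closed normal subgroup $R$ with $p$-adic analytic quotient (Theorem \ref{teo:main}). No finite generation is assumed. The criterion for primeness holds also for $\ZZ_p\db{G}$ (Corollary \ref{cor:Zp}), and a block of such a group is prime exactly when its defect group meets every finite normal subgroup trivially (Theorem \ref{teo:blocks}). When $p=2$ we obtain the same results provided that $R$ is abelian. We do not settle the problem for all soluble pro-$2$ groups, nor for arbitrary virtually pro-$p$ groups.

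The proof compares two ideals that are each other's annihilators with their images in the finite quotients of $G$. The images need not be each other's annihilators, but a limit argument shows that the error disappears on passing from a sufficiently deep quotient to a given one. This yields a finiteness property (Lemma \ref{lem:finite}) that serves as a substitute for the Noetherian condition. With it we show that the two ideals come from a normal subgroup of nilpotency class at most $2$ (Corollary \ref{cor:class2}), and then that such a subgroup cannot support them (Theorem \ref{teo:abelian} and Corollary \ref{cor:baer}). Two of our tools come from the analytic theory: Ardakov \cite{Ard} described the subgroup controlling an ideal by means of locally constant functions, and Ardakov, Wei and Zhang \cite{AWZ} obtained control theorems by taking commutators with elements close to the identity.

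\section{Preliminaries}

Throughout, $k$ is a discrete field of characteristic $p$ and $G$ is a profinite group. Subgroups are closed, and homomorphisms and actions are continuous. Ideals are two-sided unless we say otherwise. We write $[x,y]=xyx^{-1}y^{-1}$, and $U\onorm G$ means that $U$ is an open normal subgroup. If $X$ is an element or a subset of $G$ or of $k\db{G}=\varprojlim_U k[G/U]$, then $X_U$ denotes its image in $G/U$ or $k[G/U]$. For a subgroup $H$ we regard $k\db{H}$ as a subalgebra of $k\db{G}$, with augmentation map $\varepsilon$ and augmentation ideal $I_H$. When $H$ is pro-$p$, the algebra $k\db{H}$ is local with maximal ideal $I_H$.

Two facts from group theory will be used repeatedly. If $K$ is a subgroup of $G$, then $G\to K\backslash G$ has a continuous section \cite[\S 2.2]{RZ}, so there is a continuous map $r:G\to K$ with $r(ug)=u\,r(g)$ for $u\in K$, $g\in G$. We call such a map a \emph{$K$-projection}. Secondly, by Dicman's Lemma \cite[14.5.7]{Rob}, finitely many elements of finite order, each with finitely many conjugates, lie in a finite normal subgroup.

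\subsection{Locally constant functions}

For the basic theory of pseudocompact algebras and modules we refer to \cite{Bru}. The continuous dual of $k\db{H}$ is the algebra $C(H)$ of locally constant functions $H\to k$, with pairing determined by $\langle f,x\rangle=f(x)$ for $x\in H$. The map $X\mapsto X^\perp$ is an inclusion reversing bijection from the closed subspaces of $k\db{H}$ to the subspaces of $C(H)$. Continuous linear maps of pseudocompact vector spaces have closed image, so that finitely generated one-sided ideals are closed, and they commute with filtered intersections of closed subspaces.

For $f\in C(H)$ and $a\in k\db{H}$, define $f\cdot a\in k\db{H}$ by
$$\langle h,f\cdot a\rangle=\langle hf,a\rangle\qquad(h\in C(H)).$$
Thus $a\mapsto f\cdot a$ is the continuous linear map sending $x\in H$ to $f(x)x$.

If $W$ is an elementary abelian pro-$p$ group, we write $W_k=k\widehat{\otimes}_{\FF_p}W$. This is the space of all additive maps $\Hom(W,\FF_p)\to k$.

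\begin{lem}\label{lem:nofinite}
Suppose that $G$ acts on the elementary abelian pro-$p$ group $W$, and that $W$ has no non-trivial finite $G$-stable subgroup. Then $W_k$ has no non-zero finite dimensional $G$-stable subspace.
\end{lem}

\begin{proof}
A finite dimensional $G$-stable subspace embeds in $(W/W')_k$ for some open $G$-stable subgroup $W'$, so it is fixed pointwise by some $U\onorm G$. But $(W_k)^U=(W^U)_k$, and $W^U$ is trivial because an element with finite orbit lies in a finite $G$-stable subgroup.
\end{proof}

\subsection{Annihilator pairs}

\begin{lem}\label{lem:symmetric}
Let $F$ be a finite group and let $A,B$ be ideals of $k[F]$. Denote by $a(x)$ the coefficient of $x$ in $a$. The following are equivalent:
\begin{enumerate}
\item $AB=0$.
\item $\sum_{x\in F}a(x)b(x^{-1})=0$ for all $a\in A$ and $b\in B$.
\item $BA=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum is the coefficient of $1$ in $ab$, and also in $ba$. Since $AB$ and $BA$ are ideals, each is zero as soon as this coefficient vanishes on it.
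\end{proof}

Taking limits, we see that the left and right annihilators of an ideal $A$ of $k\db{H}$ are the same closed ideal, which we denote by $\Ann(A)$.

\begin{defi}
Let $H$ be a normal subgroup of $G$, so that $G$ acts on $k\db{H}$ by conjugation. An \emph{annihilator pair for $(G,H)$} is a pair $(A,B)$ of non-zero $G$-stable ideals of $k\db{H}$ with $A=\Ann(B)$ and $B=\Ann(A)$. The pair is \emph{reduced} if the only functions $f\in C(H)$ with $f\cdot A\subseteq A$ and $f\cdot B\subseteq B$ are the constants.
\end{defi}

Recall that $k\db{H}$ is \emph{$G$-prime} if the product of any two non-zero $G$-stable ideals is non-zero. This is so if, and only if, there is no annihilator pair for $(G,H)$. Indeed, if $A_0B_0=0$ for such ideals, then $B=\Ann(A_0)\supseteq B_0$ and $A=\Ann(B)\supseteq A_0$ form an annihilator pair.

\begin{lem}\label{lem:ML}
Let $(A,B)$ be an annihilator pair for $(G,H)$ and fix $U\onorm G$. Every sufficiently small $V\onorm G$ has the following property. If $c\in k\db{H}$ and $c_V$ annihilates $B_V$, then $c_U\in A_U$, and likewise with $A$ and $B$ interchanged.
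\end{lem}

\begin{proof}
By Lemma \ref{lem:symmetric} it does not matter on which side $c_V$ annihilates. The closed subspaces $\{c: c_VB_V=0\}$ decrease with $V$ and intersect in $A$. Hence their images in $k[H_U]$ decrease and intersect in $A_U$. As $k[H_U]$ has finite dimension, these images are eventually equal to $A_U$. The same argument applies to $B$.
\end{proof}

The subgroup $H$ in the next lemma is the controller subgroup of \cite{Ard}. We include a proof of what we need.

\begin{lem}\label{lem:controller}
Let $(A,B)$ be an annihilator pair for $(G,K)$. There is a normal subgroup $H\leq K$ of $G$ such that $A'=A\cap k\db{H}$ and $B'=B\cap k\db{H}$ generate $A$ and $B$ as closed right ideals, and $(A',B')$ is a reduced annihilator pair for $(G,H)$.
\end{lem}

\begin{proof}
The set $Y=\{f\in C(K): f\cdot A\subseteq A,\ f\cdot B\subseteq B\}$ is a subalgebra containing the constants. It is stable under translation by $K$ on either side and under conjugation by $G$. Hence
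$$H=\{h\in K: f(hx)=f(x)\text{ for all }f\in Y,\ x\in K\}$$
is normal in $G$, and $Y$ is a subalgebra of $C(K/H)$ that separates points. The characteristic functions of the level sets of $f$ are polynomials in $f$, so $Y=C(K/H)$ by compactness.

For $V\onorm G$ put $K(V)=H(K\cap V)$. The characteristic functions of the cosets of $K(V)$ lie in $Y$, so $A$ is generated as a right ideal by $A\cap k\db{K(V)}$. These subspaces decrease with $V$ and intersect in $A'$, so for fixed $U$ their images in $k[G/U]$ are eventually $A'_U$. Thus $A_U=A'_U\,k[K_U]$ for every $U$, which says that $A'$ generates $A$ as a closed right ideal. Similarly $B'$ generates $B$. In particular $A'$ and $B'$ are non-zero. If $c\in k\db{H}$ and $cB'=0$, then $cB=0$ and so $c\in A'$. By symmetry, $(A',B')$ is an annihilator pair for $(G,H)$.

By the above applied to $(A',B')$, the functions preserving $A'$ and $B'$ form an algebra $C(H/H_1)$, where $H_1$ is normal in $G$, and $A,B$ are generated as closed right ideals by elements of $k\db{H_1}$. For $a\in k\db{H_1}$, $x\in K$ and $f\in C(K/H_1)$ we have $f\cdot(ax)=f(x)ax$. Hence $C(K/H_1)\subseteq Y$, so that $H_1=H$ and the pair is reduced.
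\end{proof}

\subsection{Blocks and finite normal subgroups}

The algebra $k\db{G}$ is the direct product of its blocks. Defect groups of blocks of profinite groups were introduced in \cite{FM}, and we need only two of their properties. A defect group $D$ of a block $\BB$ is open in a Sylow pro-$p$ subgroup of $G$ \cite[Proposition 5.8]{FM}. For a cofinal set of $N\onorm G$, the algebra $\BB_N$ has as a direct factor a block of $k[G/N]$ with defect group $DN/N$ \cite[Proposition 4.7 and Corollary 5.10]{FM}.

\begin{lem}\label{lem:defectzero}
Suppose that $k$ is algebraically closed and $G$ is virtually pro-$p$. Let $\BB$ be a block of $k\db{G}$ with defect group $D$, let $K$ be a finite normal subgroup of $G$, and let $b$ be a block idempotent of $k[K]$ with $b\BB\neq0$. Then $D$ is open in $G$, and the following are equivalent:
\begin{enumerate}
\item $D\cap K=1$.
\item $k[K]b$ is a matrix algebra over $k$.
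\item $\Rad(k[K])\BB=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The Sylow pro-$p$ subgroups of $G$ are open, hence so is $D$. Choose $N\onorm G$ with $N\leq D$ and $N\cap K=1$, for which some block $X$ of $k[G/N]$ with defect group $D/N$ is a factor of $\BB_N$. Identify $K$ with its image in $G/N$. The sum of the $G$-conjugates of $b$ acts as the identity on $\BB$, so $X$ covers $b$. For finite groups, a defect group of a block meets a normal subgroup in a defect group of one of the blocks it covers \cite[Theorem 9.26]{Nav}. So $D\cap K=1$ if, and only if, $b$ has defect zero, and the first two conditions are equivalent. The second passes to the conjugates of $b$, so implies the third. If the third holds, then $bX$ is a non-zero $k[K]b$-module that is both projective and semisimple, so $b$ has defect zero.
\end{proof}

\section{Subgroups supporting a reduced annihilator pair}

In this section $H$ is a normal subgroup of $G$ and $(A,B)$ is an annihilator pair for $(G,H)$. We fix some notation. For $U\onorm G$ set
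$$Y_A(U)=\{f\in C(H):(f\cdot A)_U\subseteq A_U\},\qquad Y(U)=Y_A(U)\cap Y_B(U),\qquad J(U)=Y(U)^\perp.$$
The space $Y(U)$ contains the constants, and it is stable under translation by $H$ on either side and under conjugation by $G$. So $J(U)$ is a closed $G$-stable ideal of $k\db{H}$ contained in $I_H$. If $V\leq U$, then $Y(V)\subseteq Y(U)$ and $J(U)\subseteq J(V)$. The pair is reduced precisely when $\bigcap_UY(U)=k$, that is, when $\bigcup_UJ(U)$ is dense in $I_H$.

The following two lemmas provide many elements of $Y(U)$.

\begin{lem}\label{lem:deep}
Fix $U\onorm G$. Every sufficiently small $V\onorm G$ has the following property. If $w\in V$, if $K$ is a subgroup of $V$ containing $[x,w]$ for every $x\in H$, and if $\ell\in\Hom(K,\FF_p)$, then the function $f(x)=\ell([x,w])$ lies in $Y(U)$.
\end{lem}

\begin{proof}
Take $V$ as in Lemma \ref{lem:ML}. Let $\psi\in C(G)$ be the composite of $\ell$ with a $K$-projection of $G$. For $x,y\in H$ we have $xwy=[x,w]\,wxy$, so that $\psi(xwy)-\psi(wxy)=f(x)$. If $h\in C(G/V)$ then $h(xwy)=h(wxy)=h(xy)$, and hence
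$$(h\psi)(xwy)-(h\psi)(wxy)=f(x)h(xy).$$
By linearity and continuity, for $a\in A$ and $b\in B$ we obtain
$$\langle h\psi,\,awb-wab\rangle=\langle h,(f\cdot a)b\rangle.$$
The left hand side is $0$, because $ab=0$ and $awb=a(wbw^{-1})w=0$. So $(f\cdot a)_V$ annihilates $B_V$, and $(f\cdot a)_U\in A_U$ by the choice of $V$. Thus $f\in Y_A(U)$, and in the same way $f\in Y_B(U)$.
\end{proof}

\begin{lem}\label{lem:finite}
Suppose that $H$ is pro-$p$, and fix $U\onorm G$. There are an open normal subgroup $V\leq U$ of $G$ and finitely many elements $g_1,\dots,g_s\in J(V)$ such that
$$J(U)\subseteq g_1k\db{H}+\dots+g_sk\db{H}.$$
\end{lem}

\begin{proof}
Take $V\leq U$ as in Lemma \ref{lem:ML}. Let $\Delta:k\db{H}\to k[H_V]\otimes k\db{H}$ be the algebra homomorphism sending $x\in H$ to $x_V\otimes x$. For $f\in C(H)$ we have $(1\otimes f)\Delta(a)=(f\cdot a)_V$.

Choose $b_1,\dots,b_m\in B$ whose images $e_1,\dots,e_m$ form a basis of $B_V$, and extend these to a basis $e_1,\dots,e_n$ of $k[H_V]$. Write $\Delta(b_i)=\sum_je_j\otimes c_{ij}$. Applying $1\otimes f$ with $f=1$ gives $\varepsilon(c_{ij})=\delta_{ij}$, and applying it with $f\in Y(V)$ shows that $c_{ij}\in J(V)$ whenever $j>m$. As $k\db{H}$ is local, the matrix $(c_{ij})_{i,j\leq m}$ has an inverse $(u_{li})$. For $l\leq m$ we get
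$$\sum_{i\leq m}(1\otimes u_{li})\Delta(b_i)=e_l\otimes1+\sum_{j>m}e_j\otimes g_{lj},\qquad\text{where } g_{lj}=\sum_{i\leq m}u_{li}c_{ij}\in J(V).$$
Let $\gf_A$ be the right ideal generated by the $g_{lj}$. Given $a\in A$, multiply this equation on the right by $\Delta(a)$. Since $b_ia=0$, we find that $(e_l\otimes1)\Delta(a)\in k[H_V]\otimes\gf_A$. So if $f\in\gf_A^\perp$, then $e_l(f\cdot a)_V=0$ for all $l\leq m$, and hence $(f\cdot a)_U\in A_U$. This shows that $\gf_A^\perp\subseteq Y_A(U)$.

Interchanging $A$ and $B$ gives a second right ideal $\gf_B$. The sum $\gf=\gf_A+\gf_B$ is generated by finitely many elements of $J(V)$, so is closed, and $\gf^\perp\subseteq Y(U)$. Therefore $J(U)\subseteq\gf$.
\end{proof}

For the rest of the section we suppose that the pair $(A,B)$ is reduced.

\begin{lem}\label{lem:pprime}
If $G$ is virtually pro-$p$, then every element of $H$ of finite order prime to $p$ lies in a finite normal subgroup of $G$.
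\end{lem}

\begin{proof}
Let $P\onorm G$ be pro-$p$. By density there is $U$ with $J(U)_P=(I_H)_P$. Take $V\leq P$ as in Lemma \ref{lem:deep}, and let $W=K/K'$ be a chief factor of $G$ with $K'$ open and $K\leq V$. It is an elementary abelian $p$-group centralized by $P$. Applying Lemma \ref{lem:deep} to each $w\in K$ and each $\ell\in\Hom(W,\FF_p)$ shows that $J(U)$ annihilates $W_k$. Hence so does $I_H$, which is to say that $H$ centralizes $W$. An element of $H$ of order prime to $p$ therefore centralizes $V/N$ for every $N\onorm G$ contained in $V$, by coprime action. So it centralizes $V$, and Dicman's Lemma applies.
\end{proof}

\subsection{The structure of $H$ when it is pro-$p$}

We keep the notation above and suppose further that $H$ is pro-$p$. We give three criteria for commutators with $H$ to vanish. In each of them, $K$ and $M$ are normal subgroups of $G$ contained in $H$, and $W=[K,H]M/M$.

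\begin{lem}\label{lem:elementary}
If $W$ is elementary abelian and contains no non-trivial finite normal subgroup of $G/M$, then $W=1$.
\end{lem}

\begin{proof}
For $w\in K$, extend the map $x\mapsto[x,w]M$ to a continuous linear map $\delta_w:k\db{H}\to W_k$. The identities $[xy,w]=x[y,w]x^{-1}[x,w]$ and $[x,ww']=[x,w]\,w[x,w']w^{-1}$ give
\begin{equation}\label{eq:delta}
\delta_w(cd)=c\,\delta_w(d)+\varepsilon(d)\delta_w(c),\qquad\delta_{ww'}=\delta_w+w\,\delta_{w'}.
\end{equation}
Fix $U$, and let $V$ and $g_1,\dots,g_s\in J(V)$ be as in Lemma \ref{lem:finite}. By Lemma \ref{lem:deep}, applied with $V$ in place of $U$, there is $V'\onorm G$ such that $\delta_w(J(V))=0$ for all $w\in K\cap V'$. Here we use the subgroup $[K,H]\cap V'$ and the homomorphisms on it induced by $\Hom(W,\FF_p)$.

If $w\in[K,H]\cap V'$ has image $\bar w$ in $W$, then $\delta_w(c)=c\bar w$ for all $c\in I_H$. So $J(V)$ annihilates an open subgroup of $W$, and each $g_iW_k$ has finite dimension. By the first formula of \eqref{eq:delta}, for any $w\in K$ the space
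$$\delta_w(J(U))\subseteq\sum_{i=1}^s\big(g_iW_k+k\,\delta_w(g_i)\big)$$
has finite dimension. By the second, it depends only on the coset $w(K\cap V')$. Hence $\sum_{w\in K}\delta_w(J(U))$ has finite dimension. It is $G$-stable, so it is $0$ by Lemma \ref{lem:nofinite}.

This holds for every $U$, so $\delta_w(I_H)=0$ by density. As $\delta_w(1)=0$, we have $[x,w]\in M$ for all $x\in H$ and $w\in K$.
\end{proof}

\begin{lem}\label{lem:torsionfree}
If $W$ is torsion free and centralized by $K$, then $W=1$.
\end{lem}

\begin{proof}
The group $W$ is abelian, because $[K,H]\leq K$. If $W\neq1$, we can choose $\ell\in\Hom(W,\FF_p)$ and $w\in K$ such that $f(x)=\ell([x,w]M)$ is not identically zero. As $f(1)=0$, the function $f$ is not constant.

Given $U$, take $V$ as in Lemma \ref{lem:deep} and $n$ such that $w^{p^n}\in V$. The map $u\mapsto u^{p^n}$ is an isomorphism $W\to W^{p^n}$, so we may define $\ell_n\in\Hom(W^{p^n},\FF_p)$ by $\ell_n(u^{p^n})=\ell(u)$. Since $w$ centralizes $W$ we have $[x,w^{p^n}]M=[x,w]^{p^n}M$, and so $f(x)=\ell_n([x,w^{p^n}]M)$. Now apply Lemma \ref{lem:deep} to $w^{p^n}$ and the intersection of $V$ with the preimage of $W^{p^n}$. It gives $f\in Y(U)$. But $U$ was arbitrary and the pair is reduced, a contradiction.
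\end{proof}

\begin{lem}\label{lem:fingen}
Let $C$ be the centralizer in $H$ of $KM/M$. If $H/C$ is finitely generated, then $[K\cap V,H]\leq M$ for some $V\onorm G$.
\end{lem}

\begin{proof}
Suppose not. Given $U$, take $V$ as in Lemma \ref{lem:deep}. The pro-$p$ group $H$ acts on the non-trivial pro-$p$ group $[K\cap V,H]M/M$, which therefore has a non-zero $H$-invariant homomorphism $\ell$ to $\FF_p$. For some $w\in K\cap V$ the function $f(x)=\ell([x,w]M)$ is non-zero. It is a homomorphism because $\ell$ is $H$-invariant, it vanishes on $C$, and it lies in $Y(U)$. So every $Y(U)$ contains a non-zero element of the finite set $\Hom(H/C,\FF_p)$. Hence so does their intersection, contradicting the assumption that the pair is reduced.
\end{proof}

Denote by $Z_1\leq Z_2\leq Z_3$ the first terms of the upper central series of $H$.

\begin{prop}\label{prop:structure}
Suppose that $H$ contains no non-trivial finite normal subgroup of $G$. Then $Z_2/Z_1$ is torsion free, and $H/Z_2$ contains no non-trivial abelian normal subgroup of $G/Z_2$.
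\end{prop}

\begin{proof}
Let $K=\{w\in Z_2:w^p\in Z_1\}$. For $w\in K$ and $x\in H$, the element $[x,w]$ is central in $H$ and $[x,w]^p=[x,w^p]=1$. So $[K,H]$ is elementary abelian, and it is trivial by Lemma \ref{lem:elementary}. Thus $K=Z_1$, which proves the first claim.

Lemma \ref{lem:torsionfree} with $K=Z_3$ and $M=Z_1$ now gives $[Z_3,H]\leq Z_1$, so $Z_3=Z_2$. The pro-$p$ group $H/Z_2$ thus has trivial center, and consequently has no non-trivial finite normal subgroup.

Let $E\leq H/Z_2$ be an abelian normal subgroup of $G/Z_2$. Its elements of order dividing $p$ are central in $H/Z_2$, by Lemma \ref{lem:elementary} with $M=Z_2$. So $E$ is torsion free. But then $E$ is central by Lemma \ref{lem:torsionfree}, and hence $E=1$.
\end{proof}

\begin{cor}\label{cor:class2}
Suppose that $H$ contains no non-trivial finite normal subgroup of $G$, and that $G$ has a soluble normal subgroup $R$ with $G/R$ $p$-adic analytic. Then $H$ is nilpotent of class at most $2$. If $R$ is abelian, then so is $H$.
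\end{cor}

\begin{proof}
Subgroups of compact $p$-adic analytic groups are finitely generated \cite{DDMS}, so $H/(H\cap R)$ is finitely generated. By Proposition \ref{prop:structure} the soluble normal subgroup $H\cap R$ lies in $Z_2$, and $H/Z_2$ has trivial center. On the other hand, Lemma \ref{lem:fingen} with $K=H$ and $M=Z_2$ shows that the center of $H/Z_2$ is open. So $H/Z_2$ is a finite $p$-group with trivial center, and $H=Z_2$. In particular $H/Z_1$ is torsion free.

If $R$ is abelian, Lemma \ref{lem:fingen} applies with $K=H\cap R$ and $M=1$. So $H\cap R$ has finite, hence trivial, image in $H/Z_1$. Now $H/Z_1$ is finitely generated, and the same argument with $K=H$ shows that $H=Z_1$.
\end{proof}

\section{Normal subgroups of class at most $2$}

We treat first the abelian case, for which $p$ may be any prime. Let $L$ be an abelian pro-$p$ group acted on by a profinite group $\Gamma$. Write $L[p^n]=\{x\in L:x^{p^n}=1\}$ and $T=L[p]$, and let $\Tf$ be the kernel of $k\db{L}\to k\db{L/T}$. Thus $\Tf$ is the closed span of the elements $(t-1)x$ with $t\in T$ and $x\in L$, and $\Tf^\perp=C(L/T)$.

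Given $\lambda\in\Hom(T,\FF_p)$, we call $f\in C(L)$ a \emph{$\lambda$-function} if
$$f(tx)=f(x)+\lambda(t)\qquad\text{for all }t\in T,\ x\in L.$$
The composite of $\lambda$ with a $T$-projection is one, and the $\lambda$-functions form a coset of $C(L/T)$. We may therefore define a linear map $\tau:\Tf\to T_k$ by $\tau(c)(\lambda)=\langle f,c\rangle$, where $f$ is any $\lambda$-function. It is continuous and sends $(t-1)x$ to $t$. Hence $\tau$ is $\Gamma$-equivariant and vanishes on $I_L\Tf$.

\begin{lem}\label{lem:krull}
If $\gf$ is a proper ideal of $k\db{L}$ generated by $s$ elements, then $\dim_k\tau(\gf\cap\Tf)\leq s$.
\end{lem}

\begin{proof}
Assume for contradiction that $c_0,\dots,c_s\in\gf\cap\Tf$ have linearly independent images. There are $\lambda_0,\dots,\lambda_s\in\Hom(T,\FF_p)$ for which the matrix $(\tau(c_i)(\lambda_j))$ is invertible, and these are necessarily linearly independent. Extend each $\lambda_j$ to a character $L\to\QQ_p/\ZZ_p$, and let $F$ be the image of the resulting map $L\to(\QQ_p/\ZZ_p)^{s+1}$. Then $F$ is finite and $T$ maps onto $F[p]$, which has rank $s+1$. So $F$ is a product of $s+1$ cyclic groups $\langle y_j\rangle$, of orders $pq_j$ say. Sending $1+X_j$ to $y_j$, we identify
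$$k[F]=S/(X_0^{pq_0},\dots,X_s^{pq_s}),\qquad\text{where } S=k\db{X_0,\dots,X_s}.$$
Let $\mf$ be the maximal ideal of $S$ and let $\tf=(X_0^{q_0},\dots,X_s^{q_s})$. The ideals $\tf$ and $\Tf$ have the same image in $k[F]$, and the kernel of $S\to k[F]$ lies in $\mf\tf$. We thus have a surjection $\Tf\to\tf/\mf\tf$.

Each $\lambda_j$ factors through $T\to F[p]$, so there is a $\lambda_j$-function that factors through $F$. It follows that the functionals $c\mapsto\tau(c)(\lambda_j)$ factor through $\tf/\mf\tf$. This space has dimension $s+1$, so the images of $c_0,\dots,c_s$ form a basis of it.

Lift the images in $k[F]$ of the $s$ generators of $\gf$ to elements of $\mf$, and let $\gf'$ be the ideal of $S$ that they generate. The image of $c_i$ in $k[F]$ has a lift $c_i'\in\gf'$. These lifts lie in $\tf$, and they generate $\tf$ by Nakayama's Lemma. So $\gf'\supseteq\tf$ has height $s+1$. But by Krull's Height Theorem \cite[Theorem 13.5]{Mat}, a proper ideal of $S$ with $s$ generators has height at most $s$.
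\end{proof}

Let $A$ be a closed $\Gamma$-stable ideal of $k\db{L}$ and $N$ an open $\Gamma$-stable subgroup of $L$. As in the previous section, put
$$Y_A(N)=\{f:(f\cdot A)_N\subseteq A_N\}=\{f: hf\in A^\perp\text{ for all }h\in A^\perp\cap C(L/N)\}.$$
We say that $A$ has \emph{property (F)} if for each such $N$ there is a finitely generated proper ideal $\gf$ with $\gf^\perp\subseteq Y_A(N)$. The property passes to the image $\bar A$ of $A$ in $k\db{L/M}$, for any $\Gamma$-stable subgroup $M$. Indeed, $\bar A^\perp=A^\perp\cap C(L/M)$, so for $N\geq M$ we have
$$Y_{\bar A}(N/M)=Y_A(N)\cap C(L/M)\supseteq\gf^\perp\cap C(L/M)=\bar\gf^\perp,$$
where $\bar\gf$ is the image of $\gf$.

\begin{prop}\label{prop:survive}
Suppose that $T$ has no non-trivial finite $\Gamma$-stable subgroup. If $A$ has property (F) and $A\subseteq\Tf$, then $A=0$.
\end{prop}

\begin{proof}
We first check that $Y_A(N)$ contains a $\lambda$-function, for every $N$ and every $\lambda$. The space $J=Y_A(N)^\perp$ is $\Gamma$-stable and lies in a finitely generated proper ideal. So $\tau(J\cap\Tf)$ has finite dimension by Lemma \ref{lem:krull}, and it is $0$ by Lemma \ref{lem:nofinite}. Thus any $\lambda$-function lies in
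$$(J\cap\Tf)^\perp=Y_A(N)+C(L/T).$$
Subtracting an element of $C(L/T)$, we obtain one in $Y_A(N)$.

Fix a $T$-projection $r:L\to T$ and put $f_\lambda=\lambda\circ r$. Let $C_j$ be the span of the products $hf_{\lambda_1}\cdots f_{\lambda_i}$ with $h\in C(L/T)$ and $i\leq j$. The union of the $C_j$ is a unital subalgebra separating the points of $L$, so it is $C(L)$. It is therefore enough to prove that $C_j\subseteq A^\perp$ for all $j$, and we do so by induction. The case $j=0$ is the hypothesis $A\subseteq\Tf$.

Let $h\in C(L/T)$ and $\lambda_1,\dots,\lambda_j$ be given. We choose $\lambda_i$-functions $f_i$ one after another, in such a way that $hf_1\cdots f_i\in A^\perp$. Having found $f_1,\dots,f_{i-1}$, take $N$ such that $hf_1\cdots f_{i-1}$ factors through $L/N$, and take $f_i$ in $Y_A(N)$. Since each $f_i-f_{\lambda_i}$ lies in $C(L/T)$, the difference $hf_1\cdots f_j-hf_{\lambda_1}\cdots f_{\lambda_j}$ lies in $C_{j-1}$, which is contained in $A^\perp$ by induction. Hence $hf_{\lambda_1}\cdots f_{\lambda_j}\in A^\perp$.
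\end{proof}

\begin{teo}\label{teo:abelian}
Let $L$ be an abelian pro-$p$ group acted on by a profinite group $\Gamma$. If no element of order $p$ in $L$ has finite $\Gamma$-orbit, then $k\db{L}$ is $\Gamma$-prime.
\end{teo}

\begin{proof}
Otherwise there is an annihilator pair $(A,B)$ for $(L\rtimes\Gamma,L)$. By Lemma \ref{lem:finite}, which does not require the pair to be reduced, $A$ has property (F).

Choose $b\in B$ and an open subgroup $N$ of $L$ with $b_N\neq0$. Write $b=\sum_xb(x)x$, where $x$ runs through coset representatives for $N$ and $b(x)\in k\db{N}$. Some $b(x)$ has non-zero augmentation, so is a unit. Hence no non-zero element of $k\db{N}$ annihilates $b$, and $A\cap k\db{N}=0$.

Let $p^n$ be the exponent of $L/N$ and let $a\in A$. The element $a^{p^n}$ is obtained from $a$ by applying the map induced by $x\mapsto x^{p^n}$ and raising coefficients to the power $p^n$. It thus lies in $A\cap k\db{N}=0$. As $x\mapsto x^{p^n}$ induces an embedding of $L/L[p^n]$ in $L$, we conclude that $A$ maps to $0$ in $k\db{L/L[p^n]}$.

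Let $m\geq1$ be least such that $A$ maps to $0$ in $k\db{L/L[p^m]}$, and put $\bar L=L/L[p^{m-1}]$. The image of $A$ in $k\db{\bar L}$ is non-zero, has property (F), and maps to $0$ in $k\db{\bar L/\bar L[p]}$. But $\bar L[p]=L[p^m]/L[p^{m-1}]$ embeds $\Gamma$-equivariantly in $T$, so has no non-trivial finite $\Gamma$-stable subgroup. This contradicts Proposition \ref{prop:survive}.
\end{proof}

The next example shows that the theorem cannot in general be read off from the graded algebra of $k\db{L}$.

\begin{example}
Let $L=\prod_{n\geq1}\ZZ/p^n\ZZ$, written additively with standard generators $e_n$. Let a generator of $\Gamma=\ZZ_p$ act by $e_n\mapsto e_n+pe_{n+1}$. Then $L[p]$ is a free $\FF_p\db{\Gamma}$-module of rank $1$, so $k\db{L}$ is $\Gamma$-prime. However, $\Gamma$ acts trivially on $L/pL$, and hence on the graded algebra of $k\db{L}$ for the $I_L$-adic filtration. That algebra is commutative and has non-zero nilpotent elements, so it is not $\Gamma$-prime.
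\end{example}

We pass to class $2$ by means of the correspondence of Baer \cite{Baer}. This is the only step in which $p$ must be odd.

\begin{cor}\label{cor:baer}
Let $p$ be odd, and let $H$ be a normal pro-$p$ subgroup of $G$ of nilpotency class at most $2$. If $H$ contains no non-trivial finite normal subgroup of $G$, then $k\db{H}$ is $G$-prime.
\end{cor}

\begin{proof}
The operation
$$x+y=x^{1/2}yx^{1/2}=xy[y,x]^{1/2}$$
makes the space $H$ into an abelian pro-$p$ group $L$, in which $-x=x^{-1}$ and $px=x^p$. The same formula makes each $H_U$ into an abelian group $L_U$, and $L=\varprojlim_UL_U$. Conjugation gives an action of $G$ on $L$, and by Dicman's Lemma no element of order $p$ has finite orbit. So $k\db{L}$ is $G$-prime by Theorem \ref{teo:abelian}.

The algebras $k\db{H}$ and $k\db{L}$ have the same underlying pseudocompact $G$-module. Multiplication by $x\in L$ in $k\db{L}$ is the map $a\mapsto x^{1/2}ax^{1/2}$ of $k\db{H}$, so every closed ideal of $k\db{H}$ is an ideal of $k\db{L}$. Suppose that $(A,B)$ is an annihilator pair for $(G,H)$. The second condition of Lemma \ref{lem:symmetric} involves only inversion, which is the same in $H_U$ as in $L_U$. So $A_UB_U=0$ in $k[L_U]$ for every $U$, and hence $AB=0$ in $k\db{L}$, a contradiction.
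\end{proof}

\section{Prime blocks and prime completed group algebras}

\begin{defi}
A profinite group $G$ has \emph{property (S)} if it is virtually pro-$p$ and has a normal subgroup $R$ such that $G/R$ is $p$-adic analytic, with $R$ soluble if $p$ is odd and abelian if $p=2$.
\end{defi}

Finite groups are $p$-adic analytic, so for odd $p$ every virtually pro-$p$ group that is virtually soluble has property (S). The property clearly passes to open subgroups. Conversely, suppose that an open subgroup $P$ of $G$ has it, with respect to $R$. We may take $P$ to be normal. The intersection $R_0$ of the finitely many $G$-conjugates of $R$ is normal in $G$, and $P/R_0$ embeds in a finite product of $p$-adic analytic groups. So $G$ has property (S).

\begin{prop}\label{prop:central}
Let $k$ be algebraically closed and let $G$ have property (S). Suppose that every finite normal subgroup of $G$ is contained in a finite central $p'$-subgroup $Z$. Then $k\db{G}e$ is prime for every primitive idempotent $e$ of $k[Z]$.
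\end{prop}

\begin{proof}
If not, there is an annihilator pair $(A,B)$ for $(G,G)$ with $Ae\neq0$ and $Be\neq0$. Let $H$ and $(A',B')$ be given by Lemma \ref{lem:controller}. Then $A'e$ and $B'e$ are non-zero. By Lemma \ref{lem:pprime}, the elements of $H$ of finite order prime to $p$ lie in $Z$. As $H$ is virtually pro-$p$, it follows that $H/(H\cap Z)$ is pro-$p$. Hence $H=(H\cap Z)\times P$, where $P$ is a normal pro-$p$ subgroup of $G$.

Let $e'$ be the primitive idempotent of $k[H\cap Z]$ with $e'e=e$. There is a $G$-equivariant isomorphism $k\db{H}e'\cong k\db{P}$, and the non-zero $G$-stable ideals $A'e'$ and $B'e'$ have product $0$. So $k\db{P}$ is not $G$-prime. By Lemma \ref{lem:controller} again, there is a reduced annihilator pair for $(G,H_1)$ with $H_1\leq P$. The pro-$p$ group $H_1$ contains no non-trivial finite normal subgroup of $G$. By Corollary \ref{cor:class2} it has class at most $2$, and it is abelian if $p=2$. But then $k\db{H_1}$ is $G$-prime by Corollary \ref{cor:baer} or Theorem \ref{teo:abelian}, a contradiction.
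\end{proof}

We pass from Proposition \ref{prop:central} to arbitrary blocks using the reductions of Fong \cite{Fong}. Profinite forms of these appear in \cite{Woods} and \cite{EM}, and we spell out the case we need.

\begin{teo}\label{teo:blocks}
Let $k$ be algebraically closed, let $G$ have property (S), and let $\BB$ be a block of $k\db{G}$ with defect group $D$. The following are equivalent:
\begin{enumerate}
\item $\BB$ is prime.
\item $\BB$ is semiprime.
\item $D\cap K=1$ for every finite normal subgroup $K$ of $G$.
\end{enumerate}
\end{teo}

\begin{proof}
Prime rings are semiprime. If $K$ is a finite normal subgroup, then $\Rad(k[K])\BB$ is a nilpotent ideal of $\BB$, so the second condition implies the third by Lemma \ref{lem:defectzero}.

Assume the third. Finite normal subgroups of $G$ have order at most $|G:D|$, so there is a largest one, $K$. Let $b$ be a block idempotent of $k[K]$ with $b\BB\neq0$, let $G_b$ be its stabilizer, and let $e$ be the sum of its $G$-conjugates. The block $\BB$ is a direct factor of $k\db{G}e$, which is a matrix ring over $k\db{G_b}b$. It thus suffices to prove that $k\db{G_b}b$ is prime.

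By Lemma \ref{lem:defectzero}, $S=k[K]b$ is isomorphic to $M_n(k)$ for some $n$. Choose $m$ prime to $p$ with $\det(xb)^m=1$ for all $x\in K$. Let $\widehat G$ be the group of pairs $(g,s)\in G_b\times S^\times$ such that $g$ and $s$ induce the same automorphism of $S$ and $\det(s)^m=1$. The projection $\widehat G\to G_b$ is surjective by the Skolem--Noether Theorem, and its kernel $Z$ is a finite central $p'$-group of scalars. If $N\onorm G$ is pro-$p$ with $N\cap K=1$, then $N$ centralizes $K$, and $\widehat G$ is a profinite group with open subgroup $N\times1$. Put
$$\widetilde G=\widehat G/\{(x,xb):x\in K\}.$$
Both $Z$ and $N$ embed in $\widetilde G$, and $\widetilde G/Z\cong G_b/K$. In particular $\widetilde G$ has property (S). As $G_b$ is open, Dicman's Lemma shows that its finite normal subgroups lie in $K$. So those of $\widetilde G$ lie in $Z$.

The rule $(g,s)\mapsto s^{-1}g$ defines a homomorphism from $\widetilde G$ to the group of units of $k\db{G_b}b$ that centralize $S$. It sends $Z$ to scalars. If $e_Z$ is the corresponding primitive idempotent of $k[Z]$, we obtain an algebra homomorphism
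$$S\otimes k\db{\widetilde G}e_Z\to k\db{G_b}b.$$
It is surjective, since its image contains $gb$ for every $g\in G_b$. Both sides are free of rank $n^2|G_b:KN|$ over the local ring $k\db{N}$, so it is an isomorphism. The left hand side is prime by Proposition \ref{prop:central}.
\end{proof}

We can now prove the analogues of the theorems of Connell and Passman.

\begin{teo}\label{teo:main}
Let $k$ be any field of characteristic $p$ and let $G$ be a virtually pro-$p$ group with a soluble closed normal subgroup $R$ such that $G/R$ is $p$-adic analytic. If $p=2$, suppose that $R$ is abelian. Then
\begin{enumerate}
\item $k\db{G}$ is prime if, and only if, $G$ has no non-trivial finite normal subgroup.
\item $k\db{G}$ is semiprime if, and only if, $G$ has no finite normal subgroup of order divisible by $p$.
\end{enumerate}
\end{teo}

\begin{proof}
If $K$ is a finite normal subgroup, then $\sigma=\sum_{x\in K}x$ is a non-zero central element with $\sigma(x-1)=0$ for $x\in K$, and $\sigma^2=|K|\sigma$. So the conditions on $G$ are necessary.

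Let $\bar k$ be an algebraic closure of $k$. If $a\,k\db{G}\,b=0$, then $agb=0$ for all $g\in G$, and so $a\,\bar k\db{G}\,b=0$. In proving sufficiency we may therefore suppose that $k=\bar k$. Part 1 is now Proposition \ref{prop:central} with $Z=1$. In Part 2, a defect group is pro-$p$ and so meets every finite normal subgroup trivially. Hence $k\db{G}$ is a product of prime rings by Theorem \ref{teo:blocks}.
\end{proof}

We end with two consequences, one for Iwasawa algebras in characteristic $0$ and one for blocks of arbitrary profinite groups.

\begin{cor}\label{cor:Zp}
If $G$ has property (S), then $\ZZ_p\db{G}$ is prime if, and only if, $G$ has no non-trivial finite normal subgroup.
\end{cor}

\begin{proof}
Necessity is proved as in Theorem \ref{teo:main}. Conversely, suppose that $a\,\ZZ_p\db{G}\,b=0$ with $a,b\neq0$. The algebra is torsion free and $p$-adically separated, so after dividing by powers of $p$ we may assume that $a$ and $b$ have non-zero images in $\FF_p\db{G}$. Then $\FF_p\db{G}$ is not prime, so $G$ has a non-trivial finite normal subgroup.
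\end{proof}

\begin{cor}
Let $k$ be algebraically closed, and let $\BB$ be a block of a profinite group whose defect group $D$ is finitely generated and has property (S). If $D$ has no non-trivial finite normal subgroup, then $\BB$ is prime.
\end{cor}

\begin{proof}
By a theorem of Eisele and MacQuarrie \cite[Theorem 3.2]{EM}, a block with finitely generated defect group is isomorphic to a block of a virtually pro-$p$ group $G$ with the same defect group. There $D$ is open, so $G$ has property (S). If $K$ is a finite normal subgroup of $G$, then $D\cap K$ is a finite normal subgroup of $D$, so is trivial. The result follows from Theorem \ref{teo:blocks}.
\end{proof}

\end{document}
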